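\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{\bf Sobolev regularity of elliptic systems in Lipschitz domains. The exact cost of non-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The variational solution of a symmetric elliptic system in a Lipschitz domain gains any number $s<1/2$ of derivatives over the energy space. We determine what is left of this classical theorem when symmetry is dropped. If the numerical range of the symbol lies in the sector $|\arg z|\le\omega$, the solution gains any number $s<1/2-\omega/\pi$ of derivatives. This holds in every dimension, for every order and for every Lipschitz constant. The same range is obtained for the Dirichlet and Neumann problems in a half-space, with measurable coefficients that do not depend on the vertical variable.

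We then prove that $1/2-\omega/\pi$ cannot be increased. In every dimension $n\ge3$ it is optimal already for second order systems of three equations with real constant coefficients. The examples are domains with rows of sparse teeth, which stop two components of the solution and let the third one pass.
\end{abstract}

\section{Introduction}

This paper deals with the regularity of solutions of the Dirichlet problem
\begin{equation}\label{prob}
\LL u=f\quad\mbox{in }\Omega,\qquad u\in H^m_0(\Omega;\CC^N),
\end{equation}
where $\Omega\subset\R^n$ is a bounded Lipschitz domain and $\LL$ is a homogeneous $N\times N$ system of order $2m$ with constant complex coefficients. We denote its symbol by $\ell(\xi)$ and assume strong ellipticity,
\begin{equation}\label{ell}
\re\,\big(\ell(\xi)\eta\cdot\bar\eta\big)\ge\kappa\,|\xi|^{2m}|\eta|^2,\qquad \xi\in\R^n,\ \eta\in\CC^N,
\end{equation}
with $\kappa>0$. There is then some $0\le\omega<\pi/2$ such that
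\begin{equation}\label{ang}
\big|\arg\big(\ell(\xi)\eta\cdot\bar\eta\big)\big|\le\omega\qquad\mbox{for all }\xi\ne0,\ \eta\ne0,
\end{equation}
and we say that $\LL$ has {\sl angle at most} $\omega$. The symmetric systems, by which we mean those with Hermitian symbol, are the ones of angle zero.

The Lax--Milgram lemma solves (\ref{prob}) for $f\in H^{-m}(\Omega)$. The question is for which $s>0$ we have the shift property
\begin{equation}\label{shift}
f\in H^{s-m}(\Omega)\quad\Longrightarrow\quad u\in H^{s+m}(\Omega).
\end{equation}
For symmetric systems it holds for all $s<1/2$. This goes back to Ne\v cas \cite{ne}, who used the Rellich identity. For the Laplacian we refer to Jerison and Kenig \cite{jk}, and for the related boundary estimates for systems and higher order equations to \cite{dkv,pv}. Savar\'e \cite{sa} found a variational proof based on one-sided translations, which Agranovich \cite{ag06} extended to higher order systems. The bound $1/2$ cannot be raised, even in $C^1$ domains \cite{co}.

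\medskip

\noindent{\sc The difficulty without symmetry.} These proofs test the equation with a derivative $\partial_eu$, or with a difference quotient, in a direction transversal to the boundary. For a symmetric system the interior terms add up to a total derivative. Otherwise there remains an interior term of the highest order, which has no sign. What is available in general is Shneiberg's stability theorem \cite{sh}, which gives (\ref{shift}) for small $s$; see the monograph \cite{ag15}. Verchota and Vogel \cite{vv} studied non-symmetric systems in plane nonsmooth domains and found that they differ from symmetric ones in several respects. To our knowledge, the range of validity of (\ref{shift}) without symmetry has not been determined.

\subsection*{New results}

\noindent{\bf 1.} The answer is given by the number
\[
s_*=\frac12-\frac\omega\pi .
\]
Let $\widetilde H^\mu(\Omega)$ be the space of elements of $H^\mu(\R^n)$ supported in $\overline\Omega$, and $H^\mu(\Omega)$ the space of restrictions to $\Omega$.

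\begin{theorem}\label{thA}
Let $\LL$ satisfy {\rm(\ref{ell})} and {\rm(\ref{ang})}, and let $\Omega$ be a bounded Lipschitz domain. Then
\[
\LL:\widetilde H^{s+m}(\Omega)\to H^{s-m}(\Omega)
\]
is an isomorphism for $|s|<s_*$. In particular, {\rm(\ref{shift})} holds for $0\le s<s_*$.
\end{theorem}

The proof, given in Sections \ref{sec.rel} and \ref{sec.app}, is short. We keep the one-sided translations of \cite{sa}, but we test the equation with the one-sided fractional derivative $\partial_e^{2s}u$. Its symbol has argument $\pm\pi s$, so the interior term becomes coercive as soon as $\omega+\pi s<\pi/2$. The regularity statement extends to H\"older coefficients (Corollary \ref{cor.var}).

\medskip

\noindent{\bf 2.} Our main result is that this loss is real, and that its size is exactly $\omega/\pi$.

\begin{theorem}\label{thB}
Let $n\ge3$, $0<\omega<\pi/2$ and $s>s_*$. There exist a second order $3\times3$ system with real constant coefficients satisfying {\rm(\ref{ell})} and {\rm(\ref{ang})}, a bounded Lipschitz domain $\Omega\subset\R^n$ and $f\in L^2(\Omega)$, such that the solution of {\rm(\ref{prob})} does not belong to $H^{1+s}(\Omega)$.
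\end{theorem}

Thus, for $n\ge3$, the supremum of the exponents for which (\ref{shift}) holds for all systems of angle at most $\omega$ and all Lipschitz domains is $1/2-\omega/\pi$.

A shift by $\omega/\pi$ is familiar for Wiener--Hopf operators whose symbol has the phase $e^{i\omega\,{\rm sgn}\,\xi}$, see \cite{es}. The symbol of $\LL$ is even, so in our case the jump of phase has to be created by the domain. In Section \ref{sec.mod} we solve explicitly a plane problem in which different components vanish on different sets. In Section \ref{sec.teeth} we reproduce this problem, at all scales simultaneously, with ordinary Dirichlet conditions in three dimensions. The idea that fine Dirichlet obstacles change the effective problem comes from homogenization \cite{cm}.

\medskip

\noindent{\bf 3.} The same test function applies to the equation $\dv A\nabla u=0$ in a half-space, when $A$ is only measurable and does not depend on the vertical variable. Here the boundary value problems are known to be well posed on the full Sobolev scale for Hermitian $A$ \cite{aam}, and near the energy space for general $A$; see \cite{aa,amm,bm} and the references therein. We obtain the explicit range $s<s_*$ for both the Dirichlet and the Neumann estimates (Theorem \ref{thC}). A variant of the example of Kenig, Koch, Pipher and Toro \cite{kkpt} shows that the Dirichlet range is optimal. Our plane problem is modeled on that example as well.

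\section{A fractional Rellich inequality}\label{sec.rel}

Let $T_h=e^{-ihD}$, $h\in\R$, be a strongly continuous unitary group on a Hilbert space $\mathcal H$. In the applications $T_hu(x)=u(x-he)$ for a fixed vector $e$, and $D$ is the Fourier multiplier $\xi\cdot e$. For $0<s<1/2$ and $j\ge1$ we set
\[
\phi_j(\tau)=\Big(\frac{i\tau}{1+i\tau/j}\Big)^{2s},\qquad\tau\in\R .
\]
The quotient has nonnegative real part. Hence $\phi_j$ is bounded, $|\arg\phi_j|\le\pi s$, and $|\phi_j(\tau)|$ increases to $|\tau|^{2s}$ as $j\to\infty$.

\begin{lemma}\label{lem.inv}
If $V\subset\mathcal H$ is a closed subspace and $T_hV\subset V$ for all $h\ge0$, then $\phi_j(D)V\subset V$.
\end{lemma}
\emph{Proof.} The contraction $J=(1+iD/j)^{-1}=j\int_0^\infty e^{-jh}T_h\,dh$ maps $V$ into $V$. We have $\phi_j(D)=j^{2s}(1-J)^{2s}$, and the binomial series converges in operator norm. \fin

\begin{lemma}\label{lem.rel}
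Let $A$ be a bounded operator that commutes with the group and satisfies $\re\langle Aw,w\rangle\ge\kappa\|w\|^2$ and $|\arg\langle Aw,w\rangle|\le\omega$ for $w\ne0$. If $0<s<s_*$, then
\begin{equation}\label{rel}
\re\langle Aw,\phi_j(D)w\rangle\ge\kappa\cos(\omega+\pi s)\,\big\||\phi_j(D)|^{1/2}w\big\|^2,\qquad w\in\mathcal H .
\end{equation}
\end{lemma}
\emph{Proof.} Write $\phi_j=e^{i\pi s}\psi_+^2+e^{-i\pi s}\psi_-^2$ with bounded functions $\psi_\pm\ge0$, and put $w_\pm=\psi_\pm(D)w$. Then
\[
\langle Aw,\phi_j(D)w\rangle=e^{-i\pi s}\langle Aw_+,w_+\rangle+e^{i\pi s}\langle Aw_-,w_-\rangle .
\]
The two terms have argument at most $\omega+\pi s<\pi/2$ in absolute value, and modulus at least $\kappa\|w_\pm\|^2$. Since $\psi_+^2+\psi_-^2\ge|\phi_j|$, we get (\ref{rel}). \fin

\begin{proposition}\label{prop.abs}
Let $V$, $A$ and $s$ be as above. If $w\in V$ and $\langle Aw,v\rangle=\langle F,v\rangle$ for all $v\in V$, then
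\[
\kappa\cos(\omega+\pi s)\,\big\||D|^sw\big\|\le\big\||D|^sF\big\| .
\]
\end{proposition}
\emph{Proof.} Take $v=\phi_j(D)w$, use (\ref{rel}) and the Cauchy--Schwarz inequality, and let $j\to\infty$. \fin

We will pass from fractional derivatives to weights by the classical fractional Hardy inequality
\begin{equation}\label{fh}
\int_\R|h(t)|^2|t|^{-2s}\,dt\le C_s\int_\R|\tau|^{2s}|\hat h(\tau)|^2\,d\tau,\qquad h\in L^2(\R),\quad 0<s<1/2 .
\end{equation}

\section{Application to boundary value problems}\label{sec.app}

\subsection{Bounded domains}

\emph{Proof of Theorem \ref{thA}.} We use the standard facts that $\widetilde H^m(\Omega)=H^m_0(\Omega)$ and that $H^{-\mu}(\Omega)$ is the dual of $\widetilde H^\mu(\Omega)$, see \cite[Chapter 3]{mc}. The case $s=0$ is the Lax--Milgram lemma.

Let $0<s<s_*$. Extend $f$ to an element of $H^{s-m}(\R^n)$, and extend the solution $u$ by zero. Let $\chi$ belong to a smooth partition of unity, so fine that near ${\rm supp}\,\chi$ the domain coincides with a rotated Lipschitz epigraph $\Omega'$. Then $w=\chi u\in H^m_0(\Omega')$ solves $\LL w=g$ in $\Omega'$, where
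\[
g=\chi f+[\LL,\chi]u,\qquad \|g\|_{H^{s-m}(\R^n)}\le C\|f\|_{H^{s-m}(\R^n)} .
\]
There is a basis of $\R^n$ made of unit vectors $e$ such that $\Omega'+he\subset\Omega'$ for $h\ge0$. Fix one of them. By Lemma \ref{lem.inv}, applied in $H^m(\R^n)$, we may test the equation with $\phi_j(D)w$. We then apply Lemma \ref{lem.rel} in $L^2(\R^n)$, to the multiplier $A=|\xi|^{-2m}\ell(\xi)$ and the function $|\nabla|^mw$. With $I_j=\||\phi_j(D)|^{1/2}|\nabla|^mw\|_{L^2}<\infty$, and since $|\phi_j(\xi\cdot e)|\le|\xi|^{2s}$, we obtain
\[
\kappa\cos(\omega+\pi s)\,I_j^2\le|\langle g,\phi_j(D)w\rangle|\le C\|g\|_{H^{s-m}}\big(I_j+\|w\|_{L^2}\big).
\]
Letting $j\to\infty$ gives $|\xi\cdot e|^s|\xi|^m\hat w\in L^2$. This holds for each vector of the basis, so $w\in H^{s+m}(\R^n)$. Hence $u\in\widetilde H^{s+m}(\Omega)$, and the map is bijective.

The adjoint system also satisfies (\ref{ell}) and (\ref{ang}). Therefore the case $-s_*<s<0$ follows by duality. \fin

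\begin{corollary}\label{cor.var}
Let $\LL=\sum_{|\alpha|,|\beta|\le m}\partial^\alpha A_{\alpha\beta}(x)\partial^\beta$ have coefficients in $C^\gamma(\overline\Omega)$, $0<\gamma<1$. Assume that its principal symbol satisfies {\rm(\ref{ell})} and {\rm(\ref{ang})} at every point of $\overline\Omega$. If $0<s<\min\{\gamma,s_*\}$, $u\in H^m_0(\Omega)$ and $\LL u\in H^{s-m}(\Omega)$, then $u\in\widetilde H^{s+m}(\Omega)$.
\end{corollary}
\emph{Proof.} Extend the coefficients to $\R^n$ and fix $s<\gamma'<\gamma$. Functions in $C^{\gamma'}$ are multipliers of $H^s$. So the lower order terms, and the commutators with cutoff functions, map $H^m$ into $H^{s-m}$.

Let $\LL_0$ be the principal part frozen at $x_0\in\overline\Omega$. Let $\LL_1$ be the rest of the principal part, with its coefficients cut off at distance $\rho$ from $x_0$. These have $C^{\gamma'}$ norm $O(\rho^{\gamma-\gamma'})$. By Theorem \ref{thA}, for small $\rho$ the operator $\LL_0+\LL_1$ is an isomorphism for the two exponents $0$ and $s$. If $\chi$ is supported close to $x_0$, then $(\LL_0+\LL_1)(\chi u)\in H^{s-m}(\Omega)$, and hence $\chi u\in\widetilde H^{s+m}(\Omega)$. \fin

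\subsection{Coefficients independent of the vertical variable}

Let $\R^n_+=\{(x,t):x\in\R^{n-1},\ t>0\}$. Let $A(x)$ be a bounded measurable matrix acting on $\CC^{nN}$, such that $\re(A\zeta\cdot\bar\zeta)\ge\kappa|\zeta|^2$ and $|\arg(A\zeta\cdot\bar\zeta)|\le\omega$ for $\zeta\ne0$. Flattening a Lipschitz graph replaces $A$ by a congruent matrix, and so it preserves the angle. Thus Lipschitz epigraphs are included in this setting.

\begin{theorem}\label{thC}
Let $\dv A\nabla u=0$ in $\R^n_+$ with $\nabla u\in L^2(\R^n_+)$. Let $f$ be the trace of $u$ and $g$ its conormal derivative. If $0<s<s_*$, then
\begin{equation}\label{tind}
\int_{\R^n_+}|\nabla u|^2\,t^{-2s}\,dx\,dt\le C\min\Big\{\|f\|^2_{\dot H^{s+1/2}},\ \|g\|^2_{\dot H^{s-1/2}}\Big\}.
\end{equation}
\end{theorem}
\emph{Proof.} We extend all vector fields by zero to $t<0$ and use the vertical translations of $L^2(\R^n)$. Let $h$ be harmonic in $\R^n_+$ with finite energy and trace $h_0$. The Fourier transform of the extended field $\nabla h$ has squared modulus $c|\xi|^2|\hat h_0(\xi)|^2/(|\xi|^2+\tau^2)$. Since $s<1/2$,
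\begin{equation}\label{harm}
\big\||D|^s\nabla h\big\|=c_s\|h_0\|_{\dot H^{s+1/2}}=c_s\|\partial_th|_{t=0}\|_{\dot H^{s-1/2}} .
\end{equation}

Take first $h_0=f$, and let $V$ be the closure of $\nabla C_0^\infty(\R^n_+)$. Proposition \ref{prop.abs} applies to $w=\nabla u-\nabla h\in V$ and $F=-A\nabla h$.

Take next $h$ with normal derivative $g$, and let $V$ consist of the fields that vanish for $t<0$ and are divergence free in $\R^n$. These are the fields orthogonal to all gradients in $L^2(\R^n_+)$, so $w=A\nabla u-\nabla h\in V$. Proposition \ref{prop.abs} applies to the operator $A^{-1}$, which has the same angle, with $F=-A^{-1}\nabla h$.

In both cases $\||D|^s\nabla u\|\le C\||D|^s\nabla h\|$. We conclude by (\ref{harm}) and (\ref{fh}). \fin

\section{A plane model with a strong singularity}\label{sec.mod}

The rest of the paper is devoted to Theorem \ref{thB}. We fix $0<\omega<\pi/2$, and we may assume that $s_*<s<1/2$.

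\subsection{The system}

Points of $\R^3$ are written $(X,y)$, where $X=(x,t)$ has polar coordinates $(r,\vartheta)$. From now on $\nabla$ is the gradient in $X$, and $\nabla_3=(\nabla,\partial_y)$. The unknown is $U=(u,v)$, with $u$ scalar and $v=(v^1,v^2)$. Let $Q$ be the rotation of $\R^2$ by the angle $-\omega$, and put
\[
\B v=(\partial_xv^1+\partial_tv^2,\ \partial_xv^2-\partial_tv^1).
\]
Given $\ve>0$ and $\Lambda\ge1$, we define, for test functions $W=(u',v')$,
\begin{align}
a_0(U,W)&=\int\Big(Q(\nabla u-\B v)\cdot(\nabla u'-\B v')+\ve\,\nabla v\cdot\nabla v'\Big)\,dX,\nonumber\\
a(U,W)&=\int a_0(U,W)\,dy+\iint\big(\cos\omega\;u_yu'_y+\Lambda^2\,v_y\cdot v'_y\big)\,dX\,dy .\label{form}
\end{align}
For complex functions the second argument is conjugated. In terms of
\[
\G U=(\nabla u,\nabla v,u_y,\Lambda v_y)
\]
we have $a(U,W)=\iint\mathbf A\,\G U\cdot\G W$, with a real constant matrix $\mathbf A$ {\sl that does not depend on $\Lambda$}. The matrix $Q$ is normal with eigenvalues $e^{\pm i\omega}$. It follows that $\mathbf A$ has positive definite real part and angle at most $\omega$. Hence the system $\LL$ associated to $a$ satisfies (\ref{ell}) and (\ref{ang}).

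The antisymmetric part of $Q\nabla u\cdot\nabla u'$ is a Jacobian, which integrates to zero. Therefore
\begin{equation}\label{ueq}
a(U,(u',0))=\cos\omega\iint\nabla_3u\cdot\nabla_3u'-\iint Q\B v\cdot\nabla u' .
\end{equation}
For the same reason $\int\nabla v\cdot\nabla v'\,dX=\int\B v\cdot\B v'\,dX$.

\subsection{The singular solution}

For $M>0$ we divide the plane into three sectors,
\[
\Sigma_0=\{t\le-M|x|\},\qquad \Sigma_1=\{-Mx<t\le Mx\},\qquad \Sigma_2=\{t>Mx\},
\]
and we write $E=\Sigma_0\cup\Sigma_1$. The opening of $\Sigma_1$ is $\alpha=2\arctan M$. We call $U=(u,v)$ {\sl admissible} if
\[
u=0\ \mbox{ for }X\in\Sigma_0,\qquad v=0\ \mbox{ for }X\in E .
\]

\begin{lemma}\label{lem.sing}
There exist $M$, $\ve$, $\lambda\in(0,s)$ and a nonzero admissible $U_*\in H^1_{\rm loc}(\R^2)$, homogeneous of degree $\lambda$, such that $a_0(U_*,W)=0$ for all admissible $W\in H^1(\R^2)$ with compact support.
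\end{lemma}
\emph{Proof.} In this proof we identify $\R^2$ with $\CC$, so that $Q=e^{-i\omega}$ and $\B=\partial_x-i\partial_t$. Define the continuous real function $u$ by $u=0$ in $\Sigma_0$ and
\[
u=r^\lambda\,\frac{\sin\lambda(\vartheta+\alpha/2)}{\sin\lambda\alpha}\ \mbox{ in }\Sigma_1,\qquad
u=r^\lambda\,\frac{\sin\lambda(\pi+\alpha/2-\vartheta)}{\sin\lambda\pi}\ \mbox{ in }\Sigma_2 .
\]
It is harmonic in each sector, so $F=Q(Q+\ve)^{-1}\nabla u$ is antiholomorphic in $\Sigma_2$. Let $d$ be the distance to the line $\partial\Sigma_2$, and let $\nu=\nabla d$, a constant of modulus one in $\Sigma_2$. Set $v=d\,\nu F$ in $\Sigma_2$ and $v=0$ in $E$. Then $U_*=(u,v)$ is admissible, homogeneous, and locally Lipschitz away from the origin. Since $\B F=0$ and $\B d=\bar\nu$, we have in $\Sigma_2$
\[
\B v=F,\qquad Q(\nabla u-\B v)=\ve\,\B v=Q_\ve\nabla u,\qquad\mbox{where } Q_\ve=\frac{\ve Q}{Q+\ve}.
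\]
This gives $a_0(U_*,(0,v'))=0$ for admissible $(0,v')$.

The flux $Q(\nabla u-\B v)$ is divergence free in $\Sigma_1$ and in $\Sigma_2$. So $a_0(U_*,(u',0))=0$, provided that the normal component of the flux is continuous across $\vartheta=\alpha/2$. This condition reads
\begin{equation}\label{char}
\frac{\cos(\lambda\alpha+\omega)}{\sin\lambda\alpha}=\im\big[Q_\ve(1-i\cot\lambda\pi)\big].
\end{equation}
The left side changes sign at $\lambda_0=\pi s_*/\alpha$. Choose $M$ so large that $\lambda_0<s$. Since $Q_\ve=O(\ve)$, for small $\ve$ equation (\ref{char}) has a root $\lambda\in(0,s)$ near $\lambda_0$. \fin

\begin{remark}\label{rem.kkpt}{\rm
The same calculation shows that the Dirichlet estimate in (\ref{tind}) fails for $s>s_*$, already for real scalar equations in the plane. In $\R^2\setminus\Sigma_0$ take $A=Q$ for $x>0$ and $A=\ve I$ for $x<0$; compare \cite{kkpt}. With $\alpha'=(\alpha+\pi)/2$, there is a positive solution of degree $\lambda$ vanishing on the boundary, where $\lambda$ is the first positive root of $\cos(\lambda\alpha'+\omega)+\ve\cos\lambda\alpha'=0$. We have $\lambda<s$ for large $M$ and small $\ve$. By the boundary Harnack principle, a multiple of this solution lies below the energy solution with any nonzero data $0\le f\in C_0^\infty(\R\setminus\{0\})$, near the origin. Then the left side of (\ref{tind}) is infinite.}
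\end{remark}

The numbers $M$, $\ve$ and $\lambda$ are now fixed.

\subsection{Weighted spaces}

Let $P\ge8$ be a large parameter, and put $\Lambda=P^2$. We take $y$ in $\T=\R/P\Z$, with the measure normalized to total mass one. {\sl No constant $C$ below depends on $P$.} We write
\[
\|h\|_\sigma=\|r^{-\sigma}h\|_{L^2(\R^2\times\T)},
\]
and $\|h\|_{\sigma,S}$ when $X$ is restricted to a set $S$. If $h$ vanishes on a ray from the origin, the Poincar\'e inequality on circles gives the Hardy inequality
\begin{equation}\label{hardy}
\int w(r)^2\,\frac{|h|^2}{r^2}\,dX\le4\int w(r)^2\,|\nabla h|^2\,dX
\end{equation}
for every radial weight $w$.

Let $\mathcal O$ be an open subset of $\mathcal O_0=(\R^2\setminus\Sigma_0)\times\T$. We denote by $Y_\sigma(\mathcal O)$ the space of functions $u\in H^1_{\rm loc}(\{r>0\})$ that vanish a.e.\ outside $\mathcal O$ and have $\|\nabla_3u\|_\sigma<\infty$. By (\ref{hardy}), the functions with compact support in $\{r>0\}$ are dense in it. Consequently, weak formulations for solutions in $Y_\sigma$ extend to test functions in $Y_{-\sigma}$.

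\begin{lemma}\label{lem.lap}
Let $|\sigma|<1/2$ and $\|F\|_\sigma+\|rg\|_\sigma<\infty$. There is a unique $u\in Y_\sigma(\mathcal O)$ such that
\[
\iint\nabla_3u\cdot\nabla_3u'=\iint\big(F\cdot\nabla_3u'+gu'\big)\qquad\mbox{for all }u'\in Y_{-\sigma}(\mathcal O),
\]
and $\|\nabla_3u\|_\sigma\le C_\sigma(\|F\|_\sigma+\|rg\|_\sigma)$. If the hypothesis holds for two values of $\sigma$, the two solutions coincide.
\end{lemma}
\emph{Proof.} Let $w$ be a positive radial weight with $r|\nabla w|\le\sigma_0w$, where $\sigma_0<1/2$. We substitute $u=p/w$ and $u'=wp'$ with $p,p'\in Y_0(\mathcal O)$. By (\ref{hardy}), for real $p$,
\[
\iint\nabla_3(p/w)\cdot\nabla_3(wp)=\iint\Big(|\nabla_3p|^2-\frac{|\nabla w|^2}{w^2}\,p^2\Big)\ge(1-4\sigma_0^2)\iint|\nabla_3p|^2 .
\]
So the Lax--Milgram lemma applies. The first assertion is the case $w=r^{-\sigma}$. The second follows from uniqueness for $w=\min\{r^{-\sigma},r^{-\sigma'}\}$. \fin

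The admissible functions form the spaces $\mathcal X_\sigma=Y_\sigma(\mathcal O_0)\times Y_\sigma(\Sigma_2\times\T)^2$. For the full system we only need an a priori estimate. Its proof is given in the Appendix.

\begin{lemma}\label{lem.mod}
For all but finitely many $\sigma\in(0,1/2)$ there is a constant $C$ such that, for every $P$,
\begin{equation}\label{infsup}
\|\G U\|_\sigma\le C\sup\big\{|a(U,W)|:\ W\in\mathcal X_{-\sigma},\ \|\G W\|_{-\sigma}\le1\big\},\qquad U\in\mathcal X_\sigma .
\end{equation}
\end{lemma}

We fix such a $\sigma$ with $\lambda<\sigma<s$. We also fix $s_1\in(0,s_*)$ and put $\beta=s_1/(1+s_1)$.

\section{The domain with teeth}\label{sec.teeth}

\subsection{Definition and geometry}

In the $(x,y)$-plane consider the comb
\[
Z=\bigcup_{j\ge0}\,[0,2^{-j}]\times2^{-j}P\Z ,
\]
and let $d_Z(x,y)$ be the distance to it. We define
\[
\varphi(x,y)=\max\big\{-M|x|,\ Mx-4M\,d_Z(x,y)\big\},\qquad \Omega_P=\{t>\varphi(x,y)\}\subset\R^2\times\T .
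\]
The function $\varphi$ has Lipschitz constant at most $5M$, and $-M|x|\le\varphi\le Mx$. Thus
\begin{equation}\label{incl}
\Sigma_2\times\T\subset\Omega_P\subset\mathcal O_0 .
\end{equation}
The set $\mathcal O_0\setminus\Omega_P$ is made of teeth that cross the sector $\Sigma_1$. At distance $r<1$ from the axis they have width of order $r$ and spacing of order $Pr$. This spacing is large for $u$. It is small for $v$, whose natural length in the direction $y$ is $\Lambda r=P^2r$.

\begin{lemma}\label{lem.geo}
{\rm(i)} If $v\in H^1_0(\Omega_P)$, then for a.e.\ $X\in E$ with $r<1$,
\begin{equation}\label{poin}
\|v(X,\cdot)\|_{L^2(\T)}\le2Pr\,\|v_y(X,\cdot)\|_{L^2(\T)} .
\end{equation}
{\rm(ii)} There is a function $0\le\theta\le1$ with $|\nabla_3\theta|\le C/r$ and $\theta=1$ on $\mathcal O_0\setminus\Omega_P$, such that the sets $S_X=\{y:\theta(X,y)>0\}$ satisfy
\begin{equation}\label{sparse}
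\|h\|_{L^2(S_X)}\le CP^{-1/2}\|h\|_{L^2(\T)}+(Pr)^\beta\big\||\partial_y|^\beta h\big\|_{L^2(\T)} .
\end{equation}
\end{lemma}
\emph{Proof.} (i) We may assume that $v\in C_0^\infty(\Omega_P)$ and $X\in\Sigma_1$. If $2^{-j-1}<x\le2^{-j}$, then $\varphi(x,y)=Mx$ for $y\in2^{-j}P\Z$. So $v(X,\cdot)$ vanishes on a lattice of spacing at most $2Px$.

(ii) At a point of $\mathcal O_0\setminus\Omega_P$ we have $X\in\Sigma_1$ and $d_Z<x/2$. Let $0\le\psi(\vartheta)\le1$ be smooth, equal to $1$ on $\Sigma_1$ and supported in $\{|t|\le2Mx\}$. Put
\[
\theta=\psi(\vartheta)\,\min\{1,(3-4d_Z/x)_+\}
\]
for $x>0$, and $\theta=0$ otherwise. Only (\ref{sparse}) needs a proof.

If $y\in S_X$, there is a point $(x',y')\in Z$ with $x'>x/4$ and $|y-y'|<x$. Hence $S_X$ lies within distance $x$ of a lattice $l\Z\supset P\Z$, where $Px/4<l\le Px/2$. In particular, $S_X$ occupies a fraction at most $8/P$ of each cell $I$ of this lattice.

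Split $h=h_1+h_2$, where $h_1$ contains the frequencies $|k|\le1/(Px)$. We have $\sup_I|h_1|^2\le2l^{-1}\int_I(|h_1|^2+l^2|h_1'|^2)$, and this gives $\|h_1\|_{L^2(S_X)}\le CP^{-1/2}\|h\|_{L^2(\T)}$. The norm of $h_2$ is bounded by the last term of (\ref{sparse}). \fin

\subsection{A uniform weighted estimate}

The next result is the core of the construction. It says that the weighted norm of a solution is either infinite or bounded independently of $P$.

\begin{proposition}\label{prop.key}
There exist $P_0$ and $C$ with the following property. Let $P\ge P_0$, and let $U\in H^1_0(\Omega_P)$ vanish for $r\ge1/2$ and solve $\LL U=g$ in $\Omega_P$. If $\|\G U\|_\sigma<\infty$, then
\[
\|\G U\|_\sigma\le C\,\|rg\|_\sigma .
\]
\end{proposition}
\emph{Proof.} Put $K=\|\G U\|_\sigma+\|rg\|_\sigma$, which we may assume finite. We will show that $U$ is close to an admissible function, to which Lemma \ref{lem.mod} applies. Let $\delta\in(0,1)$ be a small number, to be chosen at the end.

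\medskip

\noindent$\bullet$ {\sl Uniform extra regularity.} For a dyadic number $\rho$, let $\zeta_\rho(r)$ be a standard cutoff function, equal to $1$ on $[\rho,2\rho]$ and supported in $(\rho/2,4\rho)$. Let $K_\rho$ be the $L^2$ norm of $|\G U|+r|g|$ on $\{\rho/2<r<4\rho\}$, so that
\begin{equation}\label{sum}
\sum_\rho\rho^{-2\sigma}K_\rho^2\le CK^2 .
\end{equation}
The function $U_\rho=\zeta_\rho U=(u_\rho,v_\rho)$ solves $\LL U_\rho=g_\rho$ in $\Omega_P$. Since $\zeta_\rho$ does not depend on $y$, the commutator $[\LL,\zeta_\rho]$ does not contain $\Lambda$. By (\ref{hardy}),
\[
\rho\|g_\rho\|_0+\rho^{-1}\|U_\rho\|_0+\|\G U_\rho\|_0\le CK_\rho .
\]
The translations of $X$ in the two directions $(\pm1,5M)$ map $\Omega_P$ into itself. For each of them we test the equation with $\phi_j(D)U_\rho$, using the exponent $s_1$. Lemmas \ref{lem.inv} and \ref{lem.rel}, with $A=\mathbf A$ and $w=\G U_\rho$, give
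\[
\big\||D|^{s_1}\G U_\rho\big\|_0^2\le C\|g_\rho\|_0\big\||D|^{2s_1}U_\rho\big\|_0\le C\|g_\rho\|_0\,\|U_\rho\|_0^{1-2s_1}\|\nabla U_\rho\|_0^{2s_1}.
\]
Therefore
\begin{equation}\label{extra}
\big\||\nabla|^{s_1}\G U_\rho\big\|_0\le C\rho^{-s_1}K_\rho .
\end{equation}

We draw three consequences. First, let $\Gamma$ be the part of $\Sigma_2$ at angular distance less than $\delta$ from $\partial\Sigma_2$. By (\ref{fh}) in the direction normal to that line, together with (\ref{extra}) and (\ref{sum}),
\begin{equation}\label{thin}
\|\G U\|_{\sigma,\Gamma}\le C\delta^{s_1}K .
\end{equation}

Second, on the half-annulus $S=E\cap\{1<r<2\}$, compactness of the embedding $H^{1+s_1}(S)\subset H^1(S)$ gives $\|\nabla h\|_{L^2(S)}\le\delta\|h\|_{H^{1+s_1}(S)}+C_\delta\|h\|_{L^2(S)}$. We rescale this inequality, integrate it in $y$ and sum over $\rho$. With (\ref{poin}) and $\Lambda=P^2$ we get
\begin{equation}\label{onE}
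\|v/r\|_{\sigma,E}\le2K/P,\qquad \|\nabla v\|_{\sigma,E}\le(C\delta+C_\delta/P)K .
\end{equation}

Third, since $(1+s_1)(1-\beta)=1$, H\"older's inequality on the Fourier side gives
\[
\big\||\partial_y|^\beta\nabla v_\rho\big\|_0\le\|\partial_yv_\rho\|_0^{\beta}\,\big\||\nabla|^{1+s_1}v_\rho\big\|_0^{1-\beta}\le C(\Lambda\rho)^{-\beta}K_\rho .
\]
Summing over $\rho$, we find
\begin{equation}\label{ysm}
\big\||\partial_y|^\beta\nabla v\big\|_{\sigma-\beta}\le CP^{-2\beta}K .
\end{equation}

\medskip

\noindent$\bullet$ {\sl The component $u$ passes between the teeth.} Let $u_1\in Y_\sigma(\mathcal O_0)$ be the solution given by Lemma \ref{lem.lap} for the data $F=(Q\B v,0)/\cos\omega$ and no source term. By (\ref{ueq}), this means that
\begin{equation}\label{u1}
a\big((u_1,v),(u',0)\big)=0\qquad\mbox{for all }u'\in Y_{-\sigma}(\mathcal O_0).
\end{equation}
We have $\|\nabla_3u_1\|_\sigma\le CK$. The domain $\mathcal O_0$ is invariant under translations in $y$, so the solution operator commutes with the multipliers $\min\{|\partial_y|,j\}^\beta$. We use Lemma \ref{lem.lap} with the exponent $\sigma-\beta$ and let $j\to\infty$. By (\ref{ysm}),
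\[
\big\||\partial_y|^\beta\nabla_3u_1\big\|_{\sigma-\beta}\le CP^{-2\beta}K .
\]
By (\ref{hardy}), both bounds also hold with $u_1/r$ in place of $\nabla_3u_1$. Hence (\ref{sparse}) yields
\[
\|\nabla_3(\theta u_1)\|_\sigma\le CP^{-\beta}K .
\]
The function $u-(1-\theta)u_1$ belongs to $Y_\sigma(\Omega_P)$. It solves the problem of Lemma \ref{lem.lap} in $\Omega_P$, with $F=\nabla_3(\theta u_1)$ and with the first component of $g/\cos\omega$ as source. It follows that
\begin{equation}\label{uclose}
\|\nabla_3(u-u_1)\|_\sigma\le CP^{-\beta}K+C\|rg\|_\sigma .
\end{equation}

\medskip

\noindent$\bullet$ {\sl The component $v$ is stopped.} Let $0\le\chi(\vartheta)\le1$ vanish on $E$ and be equal to $1$ on $\Sigma_2\setminus\Gamma$, with $|\chi'|\le1/\delta$. Put $v_1=\chi v$. On each circle, and at each of its two intersections with $\partial\Sigma_2$, we use the elementary inequality
\[
\int_0^\delta|h|^2\le2\int_{-\delta}^0|h|^2+2\delta^2\int_{-\delta}^\delta|h'|^2 .
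\]
It gives $\|v\,|\nabla\chi|\,\|_\sigma\le C\delta^{-1}\|v/r\|_{\sigma,E}+C\|\nabla v\|_{\sigma,E\cup\Gamma}$. By (\ref{thin}) and (\ref{onE}), we conclude that
\begin{equation}\label{vclose}
\|\nabla(v-v_1)\|_\sigma+\Lambda\|\partial_y(v-v_1)\|_{\sigma,\Sigma_2}\le(C\delta^{s_1}+C_\delta/P)K .
\end{equation}

\medskip

\noindent$\bullet$ {\sl End of the proof.} We have $U_1=(u_1,v_1)\in\mathcal X_\sigma$. Let $W=(u',v')\in\mathcal X_{-\sigma}$. By (\ref{incl}), $(0,v')$ is a valid test function for $U$. Using also (\ref{u1}), we obtain
\[
a(U_1,W)=\iint g\cdot(0,v')+a\big((u_1-u,0),(0,v')\big)+a\big((0,v_1-v),W\big).
\]
In the last term the $y$-derivatives are integrated only over $\Sigma_2\times\T$, because $v'$ vanishes on $E$. Therefore (\ref{uclose}), (\ref{vclose}) and Lemma \ref{lem.mod} bound $\|\G U_1\|_\sigma$, and then
\begin{equation}\label{last}
\|\nabla U\|_\sigma\le(C\delta^{s_1}+C_\delta P^{-\beta})K+C\|rg\|_\sigma .
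\end{equation}
Finally, testing the equation of $U$ with $r^{-2\sigma}U$ gives
\[
\|\G U\|_\sigma\le C\|U/r\|_\sigma+C\|rg\|_\sigma .
\]
By (\ref{hardy}), estimate (\ref{last}) thus holds with $K$ on the left side. We fix $\delta$ small and then $P_0$ large, and absorb the first term on the right. \fin

\subsection{Proof of Theorem \ref{thB}}

Let $\chi_0(r)$ be a smooth function, equal to $1$ for $r\le1/2$ and supported in $r<1$. With $U_*$ from Lemma \ref{lem.sing}, put $U_0=\chi_0U_*$ and
\[
\mathcal F(W)=a_0(\chi_0U_*,W)-a_0(U_*,\chi_0W).
\]
This is a bounded functional on $H^1(\R^2)$, supported in $\{1/2\le r<1\}$. For admissible $W$ we have $a_0(U_0,W)=\mathcal F(W)$. Let $U_P=(u_P,v_P)\in H^1_0(\Omega_P\cap\{r<1\})$ be the solution of
\begin{equation}\label{UP}
a(U_P,W)=\int_\T\mathcal F\big(W(\cdot,y)\big)\,dy\qquad\mbox{for all }W\in H^1_0(\Omega_P\cap\{r<1\}).
\end{equation}
Then $\|\G U_P\|_0\le C$.

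We claim that the averages $\overline U_P=\int_\T U_P\,dy$ converge to $U_0$ as $P\to\infty$, weakly in $H^1_0$ of the unit disc. Any weak limit is admissible, by (\ref{incl}) and (\ref{poin}). Let $W=(u',v')$ be an admissible element of $H^1_0$ of the disc. Then $((1-\theta)u',v')$ is a test function in (\ref{UP}). Since $u'$ does not depend on $y$, (\ref{sparse}) and (\ref{hardy}) give $\|\nabla_3(\theta u')\|_0\le CP^{-1/2}\|\nabla u'\|_0$. Hence $a_0(\overline U_P,W)\to\mathcal F(W)$. As $a_0$ is coercive, the claim follows.

Now let $\chi_1(r)$ be smooth, equal to $1$ for $r\le1/4$ and supported in $r<1/2$. The function $g_P=\LL(\chi_1U_P)=[\LL,\chi_1]U_P$ is supported in $\{1/4\le r\le1/2\}$, and $\|g_P\|_0\le C$. Suppose that $\|\G(\chi_1U_P)\|_\sigma$ were finite along a sequence $P\to\infty$. By Proposition \ref{prop.key} it would be bounded. By Jensen's inequality and weak lower semicontinuity we would get
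\[
\int_{\{r<1/4\}}r^{-2\sigma}|\nabla U_*|^2\,dX<\infty .
\]
This is false, because $\lambda<\sigma$. Consequently, for all large $P$,
\begin{equation}\label{inf}
\iint_{\R^2\times\T}r^{-2\sigma}\,|\nabla_3(\chi_1U_P)|^2=\infty .
\end{equation}

We fix such a $P$ and regard $U_P$ as a periodic function on $\R^3$. If $n>3$, we add variables $z\in\R^{n-3}$ and the term $-\Delta_z$ to each equation, which preserves (\ref{ell}) and (\ref{ang}). The set
\[
\Omega=\{|x|<1,\ |y|<2P,\ \varphi(x,y)<t<M+1\}\times(-2,2)^{n-3}
\]
is a bounded Lipschitz domain. Let $\chi_2(y,z)$ be smooth, compactly supported in $(-2P,2P)\times(-2,2)^{n-3}$ and equal to $1$ on $[0,P]\times[0,1]^{n-3}$. Then $U=\chi_1\chi_2U_P$ belongs to $H^1_0(\Omega)$, and $f=\LL U$ belongs to $L^2(\Omega)$.

If $U$ were in $H^{1+s}(\Omega)$, its gradient would be the restriction of a function in $H^\sigma(\R^n)$. Since $r\ge|x|$, inequality (\ref{fh}) in the variable $x$ would then contradict (\ref{inf}). \fin

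\medskip

\noindent{\bf Conclusions and remarks.} (i) Theorem \ref{thB} shows that the classical range $s<1/2$ is lost in the class of systems of angle at most $\omega$, however small $\omega>0$ may be. Letting $\omega\to\pi/2$, we see that no fixed $s>0$ works for all strongly elliptic systems.

\noindent(ii) If $\|\ell(\xi)\|\le\kappa'|\xi|^{2m}$, then (\ref{ang}) holds with $\cos\omega=\kappa/\kappa'$. So (\ref{shift}) is true for $0\le s<\pi^{-1}\arcsin(\kappa/\kappa')$. One may also multiply the system by a constant invertible matrix, to reduce its angle, before applying Theorem \ref{thA}.

\noindent(iii) Optimality refers to the class of all systems of a given angle, and a particular system may do better. We have not decided whether $s_*$ can be improved for constant coefficients when $n=2$, or for a single second order equation with constant complex coefficients. For coefficients independent of $t$ it cannot be improved in either case, by Remark \ref{rem.kkpt}.

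\section{Appendix}

\subsection{Proof of Lemma \ref{lem.mod}: the zero frequency}

We complexify and expand in Fourier series in $y$. The form $a$ and the norms in (\ref{infsup}) are diagonal. It is therefore enough to prove (\ref{infsup}) for each frequency $k$, with a constant independent of $k$ and $\Lambda$. In this Appendix all functions are defined on the plane.

For $k=0$ we follow Kondrat'ev's method \cite{ko}. Let $\mathcal V\subset H^1(S^1;\CC^3)$ be the subspace of admissible functions, and let $\mathbf A_0$ be the matrix of the form $a_0$. For $\zeta\in\CC$ and $\Phi,\Psi\in\mathcal V$ put
\[
b_\zeta(\Phi,\Psi)=\int_{S^1}\mathbf A_0\big(\zeta\,\Phi\otimes e_r+\Phi'\otimes e_\vartheta\big)\cdot\big(-\zeta\,\overline\Psi\otimes e_r+\overline\Psi{}'\otimes e_\vartheta\big)\,d\vartheta .
\]
The form $b_0$ is coercive on $\mathcal V$. The difference $b_\zeta-b_0$ is compact and polynomial in $\zeta$. Moreover, for $|\re\zeta|\le1/2$,
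\[
\re b_\zeta(\Phi,\Phi)\ge c\big(\|\Phi'\|^2+|\im\zeta|^2\|\Phi\|^2\big)-C\|\Phi\|^2 .
\]
By the analytic Fredholm theorem, $b_\zeta$ is invertible at all but finitely many points of this strip. Let $\sigma$ be different from their real parts. Then $b_{\sigma+i\xi}$ is invertible uniformly in $\xi\in\R$, with respect to the norm $(\|\Phi'\|^2+(1+\xi^2)\|\Phi\|^2)^{1/2}$.

Write $U=r^\sigma\Phi$ and $W=r^{-\sigma}\Psi$, and take the unitary Fourier transform in $\log r$. We get $a_0(U,W)=\int_\R b_{\sigma+i\xi}(\hat\Phi,\hat\Psi)\,d\xi$. Plancherel's theorem now gives
\begin{equation}\label{zero}
\|\nabla U\|_\sigma\le C\sup\big\{|a_0(U,W)|:\ W\mbox{ admissible},\ \|\nabla W\|_{-\sigma}\le1\big\}
\end{equation}
for all admissible $U$ with $\|\nabla U\|_\sigma<\infty$.

\subsection{The nonzero frequencies}

A dilation of $X$ leaves $a_0$ unchanged, and it multiplies the norms with exponents $\sigma$ and $-\sigma$ by reciprocal factors. So we may assume that $\Lambda|k|=1$, and then $|k|\le1$. The form and the norms become
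\begin{align*}
a_k(U,W)&=a_0(U,W)+\int\big(k^2\cos\omega\;u\,\overline{u'}+v\cdot\overline{v'}\big),\\
[U]_w^2&=\int w^2\big(|\nabla U|^2+k^2|u|^2+|v|^2\big).
\end{align*}
Assume that $[U]_{r^{-\sigma}}<\infty$ and that $|a_k(U,W)|\le[W]_{r^\sigma}$ for all admissible $W$. We must prove that $[U]_{r^{-\sigma}}\le C$.

\medskip

\noindent$\bullet$ {\sl Estimate with a bounded weight.} Let $w=(R+r)^{-\sigma}$ with $R$ large, and put $V=wU=(p,q)$. The field $\gamma=\nabla w/w$ satisfies $|\gamma|\le\sigma/(R+r)$ and $|\nabla\gamma|\le C/(Rr)$. We expand $a_k(U,w^2U)=a_k(V/w,wV)$ and compare it with $a_k(V,V)$.

By (\ref{ueq}), the gradient terms that involve only the first component have real part $\cos\omega\int(|\nabla p|^2-|\gamma|^2|p|^2)$. The remaining terms that contain $\gamma$ are of the types
\[
\gamma\,q\,\nabla V,\qquad \gamma\,\gamma\,q\,V,\qquad \gamma\,p\,\nabla q .
\]
In the last type we integrate by parts to remove the derivative from $q$. By (\ref{hardy}), all of them are then bounded by $CR^{-1}\|q\|_0\|\nabla V\|_0$. Hence
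\begin{equation}\label{conj}
\re a_k(U,w^2U)\ge\re a_k(V,V)-\sigma^2\cos\omega\,\Big\|\frac p{R+r}\Big\|_0^2-\frac CR\,[V]_1^2 .
\end{equation}

Let $\tilde p$ be the convolution of $p$ with a nonnegative mollifier of radius $\sqrt R$. It vanishes on a downward ray that starts at a point $X_0$ with $|X_0|\le C\sqrt R\le R$. We apply (\ref{hardy}) with center $X_0$, noting that $|X-X_0|\le R+r$. This gives
\[
\Big\|\frac p{R+r}\Big\|_0\le2\|\nabla\tilde p\|_0+\frac1R\|p-\tilde p\|_0\le2\|\nabla p-\B q\|_0+\frac C{\sqrt R}\,[V]_1 ,
\]
because the mollification of $\B q$ has norm at most $CR^{-1/2}\|q\|_0$.

Now $\re a_k(V,V)$ is at least $\cos\omega\,\|\nabla p-\B q\|_0^2$, and it is also at least $c[V]_1^2$. So (\ref{conj}) yields
\[
\re a_k(U,w^2U)\ge\big(c(1-4\sigma^2)-CR^{-1/2}\big)[V]_1^2 .
\]
We fix $R$ so that the coefficient is positive. Since $r^\sigma w\le1$, we have $[wV]_{r^\sigma}\le C[V]_1$ by (\ref{hardy}). It follows that $[U]_w\le C[V]_1\le C$.

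\medskip

\noindent$\bullet$ {\sl Estimate near the origin.} Let $\chi(r)$ be smooth, equal to $1$ for $r\le1$ and supported in $r<2$. The difference $a_0(\chi U,W)-a_k(U,\chi W)$ consists of commutator terms on $\{1\le r\le2\}$ and of terms without derivatives on $\{r\le2\}$. By the previous step and (\ref{hardy}), it is at most $C\|\nabla W\|_{-\sigma}$. We also have $[\chi W]_{r^\sigma}\le C\|\nabla W\|_{-\sigma}$. Therefore (\ref{zero}) gives $\|\nabla(\chi U)\|_\sigma\le C$. Together with (\ref{hardy}) and $[U]_w\le C$, this proves that $[U]_{r^{-\sigma}}\le C$. \fin

\noindent{\bf Keywords:} Strongly elliptic system, Lipschitz domain, Sobolev regularity, numerical range, Rellich identity, Hardy inequality.

\medskip

\noindent{\bf AMS Subject Classification (2020):} 35J57, 35J58, 35B65.

\end{document}
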